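\documentclass[preprint,amsmath,amssymb,11pt,aps,pra]{revtex4-2}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Fermion holonomy on wormhole throats of arbitrary shape in a generalized Kaluza-Klein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the spinor holonomy of Sung-Won-Kim wormholes with a compact extra dimension, with and without spherical symmetry. In the symmetric model the holonomy matrix is found in closed form for loops winding both the sphere and the extra circle. It depends on the extra dimension and survives in the static limit, which corrects an earlier calculation. For a throat of arbitrary shape the holonomy group is classified completely. It is $U(1)$, $SU(2)$, $SL(2,\R)$ or $SL(2,\C)$, according to the shear of the throat and the cosmic expansion, and the extra dimension can enlarge it up to $\Spin(1,4)$. Every throat carries a loop that reverses the sign of all spinors, and so does every marginally trapped sphere in any four-dimensional spacetime. On a static throat of area $A$ such a loop exists with length at most $18\sqrt A$, whatever the shape and the matter content.
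\end{abstract}

\maketitle

\section{Introduction}\label{secI}

A traversable wormhole joins two regions of spacetime through a throat \cite{MT}. Kim placed such a throat in a Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe \cite{Kim}. Hochberg and Visser defined throats without any symmetry, as minimal surfaces in the static case \cite{HV1} and as surfaces with a vanishing null expansion in the dynamical case \cite{HV2}. Their definitions also include a flare-out condition, which will not be needed here.

Kuhfittig added a warped Kaluza-Klein circle to Kim's model \cite{Kuh}, and Cavalcante studied fermions on the resulting background \cite{Cav}. The main result of Ref.~\cite{Cav} is a holonomy matrix for spinors carried around the throat, in which a possible asymmetry is represented by an undetermined function. That work concludes that the extra dimension leaves the phase unchanged, and that the asymmetry and the mixing of spinor components drop out when the expansion stops.

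Exact holonomies are known for circles in highly symmetric backgrounds, such as the Schwarzschild \cite{Mod,REM}, FLRW \cite{CF} and G\"odel-type \cite{Godel} spacetimes. Less is known without symmetry. Szabados showed that marginally trapped spheres are exceptional for the holomorphic spinors of Dougan and Mason \cite{DM,Sza}, and such spheres carry no parallel spinor \cite{KVK}. B\"ar bounded the Dirac spectrum of a two-sphere from below in terms of its area \cite{Bar}. Holonomy is known to bound eigenvalues from below \cite{BBC}, and to be bounded from above by curvature \cite{CVS}. These results do not identify the holonomy group of a throat, nor do they produce a short loop with large holonomy.

The aim of this paper is to do both. Theorem~\ref{t1} gives the exact holonomy of the symmetric model and shows that the conclusions of Ref.~\cite{Cav} must be revised. Theorem~\ref{t2} finds the holonomy group for every shape of the throat, every expansion rate and every profile of the extra dimension. Theorem~\ref{t3} shows that a loop with holonomy $-1$ exists on dynamical throats in arbitrary spacetimes. Theorem~\ref{t4} bounds the length of such a loop on a static throat by the area alone. It has the form of Croke's inequality for closed geodesics on a sphere \cite{Croke}, but it concerns the non-Abelian connection of the ambient space. To our knowledge Theorems~\ref{t2}--\ref{t4} are new even without the extra dimension.

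Section~\ref{secII} presents the model, its spin connection and the Dirac equation. Section~\ref{secIII} derives the holonomy results, and Section~\ref{secIV} contains the conclusions.

\section{Sung-Won-Kim wormholes with an extra dimension and an asymmetric throat}\label{secII}

We consider the metrics
\begin{equation}\label{metric}
ds^2=-e^{2\Phi}dt^2+a(t)^2h+W^2dq^2,\qquad W=a(t)^{p}e^{\Psi},\qquad q\sim q+L .
\end{equation}
Here $h$ is any Riemannian metric on an oriented three-manifold, $\Phi$ and $\Psi$ are smooth functions on that manifold, and $p\in\{0,1\}$. No field equation is imposed. The model of Refs.~\cite{Kuh,Cav} is the spherically symmetric case
\begin{equation}\label{sym}
h=dl^2+r(l)^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad r'^2=B(r)=1-kr^2-\frac{b(r)}r ,
\end{equation}
with $\Phi=\Phi(l)$ and $\Psi=\Psi(l)$. A prime denotes $d/dl$ and a dot denotes $d/dt$. The coordinate $l$ is regular at the throat $r=r_0$, where $r'=0$. The two line elements written in those papers correspond to $p=1$ and $p=0$.

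The signature is $(-++++)$, and the Dirac matrices are
\begin{equation}\label{gam}
\gamma_0=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
\gamma_i=\begin{pmatrix}0&\sigma_i\\ \sigma_i&0\end{pmatrix},\qquad
\gamma_4=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\end{equation}
We write $\gamma(v)=v^a\gamma_a$ and $(u\wedge v)Z=\langle u,Z\rangle v-\langle v,Z\rangle u$. For orthogonal $u$ and $v$, the Lorentz generator $u\wedge v$ acts on spinors as $\frac12\gamma(v)\gamma(u)$. The covariant derivative in an orthonormal frame is $\partial_\mu+\omega_\mu$ on vectors and $\partial_\mu+\Gamma_\mu$ on spinors. Frames are independent of $q$, with $e_0=e^{-\Phi}\partial_t$ and $e_4=W^{-1}\partial_q$. Spinors satisfy $\psi(q+L)=\epsilon\,\psi(q)$, where $\epsilon=\pm1$ labels the spin structure.

Each section $q=\mathrm{const}$ is totally geodesic, and $e_4$ is parallel along it. Let $w=\grad W$ be the spacetime gradient of $W$. Then $\nabla_qZ=Z(W)e_4$ for $q$-independent $Z\perp e_4$, and $\nabla_qe_4=-w$. Hence
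\begin{equation}\label{Gq}
\omega_q=w\wedge e_4,\qquad \Gamma_q=\tfrac12\gamma_4\gamma(w).
\end{equation}

In the symmetric case put $R=ar$, and take $e_1,e_2,e_3$ along $\partial_l,\partial_\theta,\partial_\phi$. The same warped-product rules give
\begin{equation}\label{Gam}
\begin{aligned}
\Gamma_t&=\frac{e^\Phi\Phi'}{2a}\gamma_0\gamma_1,&
\Gamma_\theta&=\tfrac12\gamma_2\gamma(\grad R),\\
\Gamma_l&=\frac{\dot ae^{-\Phi}}{2}\gamma_0\gamma_1,&
\Gamma_\phi&=\tfrac12\gamma_3\big[\sin\theta\,\gamma(\grad R)+\cos\theta\,\gamma_2\big],
\end{aligned}
\end{equation}
where
\begin{equation}\label{grads}
\grad R=-\dot are^{-\Phi}e_0+r'e_1,\qquad w=\frac Wa\big(-p\,\dot ae^{-\Phi}e_0+\Psi'e_1\big).
\end{equation}
Contracting these expressions, we find $\gamma^\mu\Gamma_\mu=\frac12\gamma^\mu\partial_\mu\ln(ae^\Phi R^2W\sin\theta)$. With $\psi=(ae^\Phi R^2W\sin\theta)^{-1/2}\chi$, the Dirac equation $(\gamma^\mu\nabla_\mu-m)\psi=0$ therefore becomes
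\begin{equation}\label{dirac}
\Big(e^{-\Phi}\gamma^0\partial_t+\frac{\gamma^1}a\partial_l+\frac{\gamma^2}R\partial_\theta+\frac{\gamma^3}{R\sin\theta}\partial_\phi+\frac{\gamma^4}W\partial_q-m\Big)\chi=0 .
\end{equation}

Two differences from Ref.~\cite{Cav} appear here. That paper sets $\Gamma_q=0$, although it lists nonzero components of $\omega_q$. Also, the factor $1/(r\sqrt{\sin\theta})$ in its holonomy matrix belongs to the rescaling that leads to Eq.~(\ref{dirac}). It cannot be part of a holonomy, which has determinant one.

For general $h$, a \emph{throat} at time $t$ is a smooth two-sphere $\Sigma$ with zero mean curvature in the three-dimensional slice of constant $t$ and $q$. Let $\nu$ be its unit normal in the slice, $D$ its intrinsic connection and $S$ its shape operator. Since $\tr S=0$, the operator $S$ is the shear of the throat, and it vanishes in the symmetric case. With $\cH=e^{-\Phi}\dot a/a$, vector fields $X,Y$ tangent to $\Sigma$ satisfy
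\begin{equation}\label{GW}
\nabla_XY=D_XY-\langle SX,Y\rangle\nu+\cH\langle X,Y\rangle e_0,\qquad \nabla_X\nu=SX,\qquad \nabla_Xe_0=\cH X .
\end{equation}

\section{Quantum holonomy}\label{secIII}

The holonomy of a piecewise smooth loop $c$ is the spinor parallel transport $U(c)$ around it. In a spin frame that is single valued along $c$, it equals $\mathcal P\exp(-\oint_c\Gamma_\mu dx^\mu)$. We use the holonomy reduction and Ambrose--Singer theorems in their standard form \cite{KN}.

\subsection{The symmetric wormhole}

Fix $t$, $l$ and $\theta$. For integers $j$ and $n$, consider the loop $\phi=2\pi js$, $q=nLs$, with $0\le s\le1$. Put
\begin{equation}
u=2\pi j(\sin\theta\,\grad R+\cos\theta\,e_2),\qquad v=nLw .
\end{equation}
The Gram matrix of $(u,v)$ is real and symmetric, so a plane rotation diagonalizes it. Let this rotation take the pair $(u,v)$ to $(u_1,u_2)$ and the pair $(e_3,e_4)$ to $(f_1,f_2)$. Then $u_1\perp u_2$, and $\mu_i=\langle u_i,u_i\rangle$ are the eigenvalues of the Gram matrix.

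\begin{theorem}\label{t1}
The holonomy of this loop and its trace are
\begin{align}
U&=(-1)^j\epsilon^n\prod_{i=1}^2\Big[\cos\frac{\sqrt{\mu_i}}2-\frac{\sin(\sqrt{\mu_i}/2)}{\sqrt{\mu_i}}\,\gamma(f_i)\gamma(u_i)\Big],\label{U}\\
\tr U&=4(-1)^j\epsilon^n\cos\frac{\sqrt{\mu_1}}2\,\cos\frac{\sqrt{\mu_2}}2 .
\end{align}
The coefficients are entire functions of $\mu_i$, so the formulas hold for either sign of $\mu_i$.
\end{theorem}

\begin{proof}
By Eqs.~(\ref{Gq}) and (\ref{Gam}), the connection along the loop is the constant matrix
\[
\tfrac12\gamma_3\gamma(u)+\tfrac12\gamma_4\gamma(v)=\tfrac12\gamma(f_1)\gamma(u_1)+\tfrac12\gamma(f_2)\gamma(u_2).
\]
The vectors $f_1,f_2,u_1,u_2$ are mutually orthogonal. Thus the two terms on the right commute, and $[\gamma(f_i)\gamma(u_i)]^2=-\mu_i$. Exponentiation gives the product in Eq.~(\ref{U}).

When $\phi$ increases by $2\pi$, the pair $(e_2,e_3)$ turns once relative to a frame that is regular at the pole. This gives the factor $(-1)^j$, and the spin structure gives $\epsilon^n$. Each nonscalar term in the product anticommutes with $\gamma(f_1)$ or $\gamma(f_2)$, and is therefore traceless.
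\end{proof}

For the equator and for the extra circle, the theorem gives
\begin{align}
\tr U_{\rm eq}&=-4\cos\Big(\pi\sqrt{B-\dot a^2r^2e^{-2\Phi}}\Big),\\
\tr U_{\rm KK}&=4\epsilon\cos\Big(\frac{LW}{2a}\sqrt{\Psi'^2-p\,\dot a^2e^{-2\Phi}}\Big).
\end{align}
At a static throat $\grad R=0$, so $U_{\rm eq}=-1$, whereas $U_{\rm eq}=+1$ in flat space. The matrix $U_{\rm KK}$ is not a multiple of the identity whenever $w\ne0$ and $L^2\langle w,w\rangle<4\pi^2$. A small extra dimension therefore has a small but nonzero effect. For $p=1$ and $\dot a\neq0$, this effect is present on the throat itself.

\subsection{The holonomy group of an asymmetric throat}

Let $\Sigma$ be any throat of the metric (\ref{metric}) at a fixed time. Let $E$ be the vector bundle over $\Sigma$ spanned by $T\Sigma$, by $\nu$ if $S\not\equiv0$, and by $e_0$ if $\dot a\ne0$. We write $\Spin(E)$ for the connected spin group with Lie algebra $\so(E)$.

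The gradient $w$ has an $e_0$ component only if $\dot a\ne0$. Along $\Sigma$ we can therefore write
\begin{equation}
w=w_E+w_\nu\,\nu,\qquad w_E\in E,
\end{equation}
where the function $w_\nu$ is set to zero if $\nu\in E$.

\begin{theorem}\label{t2}
(a) The spinor holonomy group of loops in $\Sigma$ is $\Spin(E)$, that is,
\begin{equation}\label{table}
\begin{array}{c|cc}
&\ S\equiv0\ &\ S\not\equiv0\ \\ \hline
\dot a=0&U(1)&SU(2)\\
\dot a\ne0&SL(2,\R)&SL(2,\C)
\end{array}
\end{equation}
(b) The spinor holonomy group of contractible loops in $\Sigma\times S^1$ is
\begin{equation}\label{cases}
\begin{cases}
\Spin(E)& \text{if $w_E\equiv0$ and $w_\nu$ is constant},\\
\Spin(E)\cdot\Spin(\R\nu\oplus\R e_4)& \text{if $w_E\equiv0$ and $w_\nu$ is not constant},\\
\Spin(E\oplus\R e_4)& \text{if $w_E\not\equiv0$ and $w_\nu\equiv0$},\\
\Spin(E\oplus\R\nu\oplus\R e_4)& \text{if $w_E\not\equiv0$ and $w_\nu\not\equiv0$}.
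\end{cases}
\end{equation}
The group of all loops in $\Sigma\times S^1$ is generated by this group and $\epsilon\exp[-\frac12L\gamma_4\gamma(w)]$.
\end{theorem}

\begin{proof}
The groups in (\ref{table}) and (\ref{cases}) come from contractible loops and are connected. It is enough to find their Lie algebras, which we do in the vector representation.

(a) By Eq.~(\ref{GW}), those of $\nu$ and $e_0$ that do not lie in $E$ are parallel. So the holonomy algebra $\mathfrak h$ lies in $\so(E)$.

First, no nonzero vector of $E$ is fixed by the holonomy. A fixed vector extends to a parallel field $Z=fe_0+u\nu+Y$, with $Y$ tangent to $\Sigma$. The components of $\nabla_XZ=0$ are
\[
X(f)=-\cH\langle X,Y\rangle,\qquad X(u)=\langle SX,Y\rangle,\qquad D_XY=-uSX-f\cH X .
\]
Since $\tr S=0$, we get $\dv(fY)=-\cH(|Y|^2+2f^2)$. If $\dot a\ne0$, then $\cH$ has a fixed sign, and integration over $\Sigma$ gives $f=0$ and $Y=0$. (Integral identities of this kind are used for trapped surfaces in Ref.~\cite{MS}.) If $\dot a=0$, then $DY$ is symmetric and traceless. So $Y$ is dual to a harmonic one-form on a sphere, and again $Y=0$. In both cases $u$ is constant and $uS=0$. Hence $Z\perp E$.

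Second, if $\dot a\neq0$, no null line is invariant. Such a line would be spanned by a field $Z=e_0+u\nu+Y$ with $u^2+|Y|^2=1$ and $\nabla_XZ=\Theta(X)Z$ for some one-form $\Theta$. The $e_0$ component gives $\Theta(X)=\cH\langle X,Y\rangle$. The trace of the tangential part then gives
\[
\dv Y=-\cH(2-|Y|^2).
\]
The right side never vanishes, which is impossible on a closed surface.

It follows that $\mathfrak h$ acts irreducibly on $E$. Indeed, a degenerate invariant subspace contains an invariant null line. If a proper invariant subspace is nondegenerate, then it or its complement is a non-null line or a Lorentzian plane, because $\dim E\le4$. The vectors of such a line are fixed, and the null lines of such a plane are invariant. All these cases have been excluded.

The algebras $\so(2)$ and $\so(3)$ have no proper subalgebra acting irreducibly on $\R^2$ or $\R^3$. The same is true of $\so(1,n)$ acting on $\R^{1,n}$ \cite{DO}. Therefore $\mathfrak h=\so(E)$.

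(b) Suppose first that $w_E\equiv0$. By Eq.~(\ref{Gq}), the connection is the direct sum of the connection on $E$ and the Abelian connection $w_\nu\,dq\;\nu\wedge e_4$. The curvature of the latter is proportional to $dw_\nu\wedge dq$. Together with (a), this gives the first two cases.

Now suppose that $w_E\not\equiv0$, and let $\mathfrak g$ be the holonomy algebra at a point. The isometry $q\mapsto-q$ shows that $\mathfrak g$ is invariant under $e_4\mapsto-e_4$. Hence
\[
\mathfrak g=\mathfrak k\oplus(V\wedge e_4),\qquad \so(E)\subset\mathfrak k\subset\so(1,3),
\]
where the subspaces $V\subset e_4^\perp$ form a parallel subbundle over $\Sigma$. Translations in $q$ are isometries, so $\mathfrak g$ does not depend on $q$. Parallel transport in $q$ then shows that $[w\wedge e_4,\mathfrak g]\subset\mathfrak g$. For $K\in\so(1,3)$ and $y,y'\perp e_4$ we have
\[
[K,y\wedge e_4]=(Ky)\wedge e_4,\qquad [y\wedge e_4,y'\wedge e_4]=y\wedge y' .
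\]
Consequently
\begin{equation}\label{rel}
\mathfrak kV\subset V,\qquad V\wedge V\subset\mathfrak k,\qquad \mathfrak kw\subset V,\qquad w\wedge V\subset\mathfrak k .
\end{equation}

At a point where $w_E\ne0$, the space $\so(E)w$ is a nonzero subspace of $E\cap V$. By irreducibility $E\subset V$ there, and hence at every point. At a point where $w_\nu\ne0$, take a spacelike unit vector $y\in E$. Both $w\wedge y$ and $w_E\wedge y$ lie in $\mathfrak k$, so $\nu\wedge y\in\mathfrak k$. Therefore $\nu=-(\nu\wedge y)y\in V$.

Put $E'=E$ if $w_\nu\equiv0$, and $E'=E\oplus\R\nu$ otherwise. We have shown that $E'\subset V$, so Eq.~(\ref{rel}) gives $\so(E'\oplus\R e_4)\subset\mathfrak g$. Those of $\nu$ and $e_0$ that do not lie in $E'$ are parallel along $\Sigma$. They are also orthogonal to $w$, and thus parallel in $q$. This gives the reverse inclusion.

Finally, the extra circle generates $\pi_1(\Sigma\times S^1)$, and its holonomy follows from Eq.~(\ref{Gq}).
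\end{proof}

Thus asymmetry enters the holonomy group only through the shear and the gradient of $W$, and no free function is needed. In the $U(1)$ case, transport on $\Sigma$ conserves the spin along $\nu$. In the other three cases of (\ref{table}) it preserves no direction in the space of Weyl spinors. In particular, shear mixes the spinor components even when $\dot a=0$. For $p=1$, every sheared throat with $\dot a\neq0$ has the largest possible connected group, $\Spin(1,4)$.

\subsection{Sign reversal on dynamical throats}

Every group in (\ref{table}) contains $-1$. We now prove the same property for dynamical throats in the sense of Ref.~\cite{HV2}, with no assumption on the form of the metric.

Let $\Sigma$ be a spacelike two-sphere in a four-dimensional spacetime, with a smooth orthonormal normal frame $(e_0,\nu)$. By uniformization, its metric on the complement of a point is
\[
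\rho^2|dz|^2,\qquad z=x+iy\in\C,\qquad \rho=O(|z|^{-2}),\qquad \int_\C\rho^2\,dx\,dy=A .
\]
From now on $e_1=\rho^{-1}\partial_x$, $e_2=\rho^{-1}\partial_y$ and $e_3=\nu$. Write $\nabla_Xe_0=S_0X+\xi(X)\nu$ and $\nabla_X\nu=SX+\xi(X)e_0$, with $S_0X$ and $SX$ tangent to $\Sigma$. The null expansions are $\tr S_0\pm\tr S$. The intrinsic connection form is $\varpi=\langle\nabla e_1,e_2\rangle=-\partial_y\ln\rho\,dx+\partial_x\ln\rho\,dy$.

On the Weyl spinors with $\gamma_4=\pm1$, Eq.~(\ref{gam}) gives
\begin{equation}\label{weyl}
\Gamma(X)=\tfrac12[-i\varpi(X)\pm\xi(X)]\sigma_3+\tfrac12\sigma(SX)\sigma_3\pm\tfrac12\sigma(S_0X),
\end{equation}
where $\sigma(Y)=Y^1\sigma_1+Y^2\sigma_2$. Now put $X=\partial_{\bar z}=\frac\rho2(e_1+ie_2)$. We have $\varpi(\partial_{\bar z})=i\partial_{\bar z}\ln\rho$. Since $S$ is symmetric, the upper right entry of $\sigma(S\partial_{\bar z})$ is $\frac\rho2\tr S$, and likewise for $S_0$. The first row of Eq.~(\ref{weyl}) therefore gives
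\begin{equation}\label{dbar}
(\nabla_{\bar z}\psi)_1=\rho^{-1/2}\partial_{\bar z}(\rho^{1/2}\psi_1)\pm\tfrac12\xi(\partial_{\bar z})\psi_1-\frac\rho4(\tr S\mp\tr S_0)\psi_2 .
\end{equation}
This identity is well known in the theory of holomorphic spinors \cite{DM,Sza} and in the spinor description of surfaces \cite{Fri}.

\begin{theorem}\label{t3}
Let $\Sigma$ be a spacelike two-sphere in any four-dimensional spacetime. If one of its null expansions vanishes identically, then some loop in $\Sigma$ has $U=-1$.
\end{theorem}

\begin{proof}
Choose the chirality for which the last term of Eq.~(\ref{dbar}) vanishes. The holonomy on the other chirality is $(U^\dagger)^{-1}$, so it suffices to treat this one. Its holonomy group $G$ is a connected Lie subgroup of $SL(2,\C)$. Suppose that $-1\notin G$.

Every circle subgroup of $SL(2,\C)$ contains $-1$. So a maximal compact subgroup of $G$ is trivial, and $G$ is contractible \cite{Iwa}. The nontrivial connected semisimple subgroups of $SL(2,\C)$ are conjugate to $SU(2)$, $SL(2,\R)$ or $SL(2,\C)$, and these contain $-1$ too. So $G$ is solvable, and by Lie's theorem it preserves a line.

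The spin frame bundle reduces to $G$, and the reduced bundle has a global section because $G$ is contractible. We obtain a nowhere vanishing spinor $\lambda$ on $\Sigma$ with $\nabla\lambda=\Theta\otimes\lambda$, where $\Theta$ is a smooth complex one-form.

On a sphere every $(0,1)$-form is $\bar\partial$-exact. Choose a smooth function $g$ on $\Sigma$ with $\bar\partial g=(\Theta\mp\frac12\xi)^{0,1}$. By Eq.~(\ref{dbar}), the function $e^{-g}\rho^{1/2}\lambda_1$ is entire. It tends to zero at infinity, so $\lambda_1\equiv0$.

Thus $\lambda$ is a nowhere vanishing section of the line bundle on which $\sigma_3=-1$. The square of this bundle is $T\Sigma$ or its dual. We would obtain a nowhere vanishing tangent field on a two-sphere, which is impossible.
\end{proof}

The conclusion persists when a warped circle is added, since the sections $q=\mathrm{const}$ are totally geodesic.

\subsection{A universal bound on the length}

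We return to a throat $\Sigma$ of the metric (\ref{metric}), for which $\tr S=0$, $\xi=0$ and $S_0X=\cH X$. Dropping the term in $S_0$ from Eq.~(\ref{weyl}) leaves the spin connection of the slice. Denote it by $\nabla^0$ and its holonomy by $U^0(c)\in SU(2)$. When $\dot a=0$, we have $U=U^0$.

Let $e^{\pm i\alpha(c)}$ be the eigenvalues of $U^0(c)$, with $0\le\alpha(c)\le\pi$. Let $|c|$ be the proper length of $c$.

\begin{theorem}\label{t4}
Let $\Sigma$ be a throat of area $A$, or more generally a minimal two-sphere of area $A$ in any Riemannian three-manifold.

(a) There is a loop $c$ in $\Sigma$ with
\begin{equation}\label{main}
U^0(c)=-1,\qquad |c|\le18\sqrt A .
\end{equation}
For the metric (\ref{metric}), the full holonomy of this loop obeys, in operator norm,
\begin{equation}\label{hub}
\|U(c)+1\|\le\exp\big(9\sqrt A\,\max_\Sigma|\cH|\big)-1 .
\end{equation}

(b) The loops in $\Sigma$ satisfy
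\begin{equation}\label{ratio}
\sup_c\frac{\alpha(c)}{|c|}\ge\frac{4}{3\sqrt{\pi A}} .
\end{equation}
\end{theorem}

The idea is that small holonomy allows one to construct an almost parallel spinor, whose size Eq.~(\ref{dbar}) then limits. The construction applies McShane's extension of Lipschitz functions \cite{McS} to the bundle of unit spinors.

\begin{lemma}
Let $\tau$ be a smooth positive function on $\C$, and put $|c|_\tau=\int_c\tau|dz|$. Let $z_0\in\C$, $\kappa>0$ and $0<\beta\le\pi/2$. Suppose that
\begin{equation}\label{hyp}
\min\{\alpha(c),2\beta\}\le\kappa|c|_\tau
\end{equation}
for every loop $c$ in $\C$ based at $z_0$. Then
\begin{equation}\label{key}
4\big(\sin\beta-\tfrac13\sin^3\beta\big)\rho(z_0)^{1/2}\le\kappa\int_{\mathcal D}\frac{\tau\rho^{1/2}}{|z-z_0|}\,dx\,dy ,
\end{equation}
where $\mathcal D$ is the set of points at $\tau$-distance less than $\beta/\kappa$ from $z_0$.
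\end{lemma}

\begin{proof}
Let $S^3\subset\C^2$ be the sphere of unit spinors $\zeta=(\zeta_1,\zeta_2)$, with its angular distance and its invariant probability measure $d\zeta$. Let $F(\zeta)$ be $\arcsin(\mathrm{Re}\,\zeta_1)$, truncated to the interval $[-\beta,\beta]$. This function is $1$-Lipschitz. The matrix $U^0(c)$ moves every point of $S^3$ through the distance $\alpha(c)$. By Eq.~(\ref{hyp}), it changes $F$ by at most $\kappa|c|_\tau$.

For a path $c$ from $z_0$ to $z$, let $P_c\in SU(2)$ be the parallel transport of $\nabla^0$. Taking the supremum and infimum over all such paths, define
\begin{gather*}
f_-(z,\zeta)=\sup_c\big[F(P_c^{-1}\zeta)-\kappa|c|_\tau\big],\qquad
f_+(z,\zeta)=\inf_c\big[F(P_c^{-1}\zeta)+\kappa|c|_\tau\big],\\
f=\max\{f_-,\min\{f_+,0\}\}.
\end{gather*}
These functions are $1$-Lipschitz in $\zeta$. Concatenation of paths shows that they change by at most $\kappa|c'|_\tau$ under parallel transport along any path $c'$. Hence $f$ is locally Lipschitz on $\C\times S^3$, and $|f|\le\beta$.

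At $z_0$ the preceding bound on $F$ gives $f_-=f_+=F$, so $f(z_0,\cdot)=F$. Outside $\mathcal D$ we have $f_-\le0\le f_+$, so $f=0$ there.

Now define the spinor field
\[
\psi(z)=\int_{S^3}f(z,\zeta)\,\zeta\,d\zeta .
\]
It is bounded, locally Lipschitz, and zero outside $\mathcal D$. Parallel transport preserves $d\zeta$. So for almost every $z$,
\[
\nabla^0_X\psi=\int_{S^3}(X^{h}f)\,\zeta\,d\zeta ,
\]
where $X^h$ is the horizontal lift of $X$.

The function $f$ is real and its horizontal gradient has Euclidean norm at most $\kappa\tau$. Therefore $|\partial^h_{\bar z}f|\le\kappa\tau/2$. The quantity $|\zeta_1|^2$ is uniformly distributed in $[0,1]$, so $\int|\zeta_1|\,d\zeta=2/3$. Equation~(\ref{dbar}), with $\xi=0$, $S_0=0$ and $\tr S=0$, now gives
\begin{equation}\label{est}
\big|\partial_{\bar z}(\rho^{1/2}\psi_1)\big|\le\tfrac13\kappa\tau\rho^{1/2}
\end{equation}
almost everywhere. The left side vanishes almost everywhere outside $\mathcal D$.

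The angle $\delta=\arcsin(\mathrm{Re}\,\zeta_1)$ has density $\frac2\pi\cos^2\delta$. An integration by parts gives
\begin{equation}\label{val}
\mathrm{Re}\,\psi_1(z_0)=\frac2\pi\int_{-\pi/2}^{\pi/2}F\sin\delta\cos^2\delta\,d\delta
=\frac2{3\pi}\int_{-\beta}^{\beta}\cos^3\delta\,d\delta
=\frac4{3\pi}\big(\sin\beta-\tfrac13\sin^3\beta\big).
\end{equation}
Finally, $\rho^{1/2}\psi_1$ tends to zero at infinity. The Cauchy--Pompeiu formula on large discs therefore yields
\[
\rho(z_0)^{1/2}|\psi_1(z_0)|\le\frac1\pi\int_\C\frac{|\partial_{\bar z}(\rho^{1/2}\psi_1)|}{|z-z_0|}\,dx\,dy .
\]
Inserting Eqs.~(\ref{est}) and (\ref{val}) proves Eq.~(\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
(a) The function $\rho$ attains its maximum. As in Brody's reparametrization \cite{Bro}, translate and rescale $z$ so that
\[
\rho\le\rho(0)=1 .
\]
Proper length is then at most Euclidean length in the $z$ plane. The advantage of Euclidean length is that every loop can be contracted by dilations without becoming longer.

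Put
\[
\Lambda=18\sqrt A,\qquad \kappa=\frac{4\pi}{3\Lambda},\qquad \beta=\frac{2\pi}9 .
\]
Suppose that no loop based at $0$ with Euclidean length at most $\Lambda$ has $U^0=-1$. We verify Eq.~(\ref{hyp}) for $\tau=1$ and $z_0=0$.

Let $c$ be a loop at $0$ with Euclidean length $\ell>0$. If $\ell\ge\Lambda/3$, then $\kappa\ell\ge2\beta$ and there is nothing to check. Otherwise put $n=\lfloor\Lambda/\ell\rfloor$. Then $n\ge3$, and so $n\ge3\Lambda/(4\ell)$.

The angle $\alpha(sc)$ of the dilated loop is continuous in $s\in[0,1]$ and vanishes at $s=0$. If $\alpha(c)\ge\pi/n$, some dilated loop has angle exactly $\pi/n$. Traversed $n$ times, it has holonomy $-1$ and Euclidean length at most $\Lambda$, contrary to our assumption. Therefore $\alpha(c)<\pi/n\le\kappa\ell$, and Eq.~(\ref{hyp}) holds.

The lemma and H\"older's inequality now give
\[
4\big(\sin\beta-\tfrac13\sin^3\beta\big)\le\kappa A^{1/4}\Big(\int_{|z|<\beta/\kappa}|z|^{-4/3}dx\,dy\Big)^{3/4}
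=(3\pi)^{3/4}\big(\beta\kappa\sqrt A\big)^{1/2}.
\]
For $\beta=2\pi/9$ we have $\sin\beta-\frac13\sin^3\beta>0.554$ and $(3\pi)^{3/2}\beta<20.21$. Hence
\[
\kappa\sqrt A>\frac{16\,(0.554)^2}{20.21}>0.242 .
\]
But $\kappa\sqrt A=2\pi/27<0.233$. This contradiction proves Eq.~(\ref{main}).

The full connection differs from $\nabla^0$ by $\pm\frac12\cH\sigma(X)$, and transport by $\nabla^0$ is unitary. The Dyson series therefore gives
\[
\|U^0(c)^{-1}U(c)-1\|\le\exp\big(\tfrac12|c|\max_\Sigma|\cH|\big)-1 ,
\]
which implies Eq.~(\ref{hub}).

(b) We may assume that the supremum is finite. Let $\kappa$ be any larger number. The lemma, with $\tau=\rho$ and $\beta=\pi/2$, gives for every $z_0$
\[
\frac83\,\rho(z_0)^{1/2}\le\kappa\int_\C\frac{\rho(z)^{3/2}}{|z-z_0|}\,dx\,dy .
\]
Multiply by $\rho(z_0)^{3/2}$ and integrate over $z_0$. Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} states that, for $g\ge0$ on the plane,
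\[
\iint\frac{g(z)g(z_0)}{|z-z_0|}\le2\sqrt\pi\,\|g\|_{4/3}^2 .
\]
With $g=\rho^{3/2}$ we obtain $\frac83A\le2\sqrt\pi\,\kappa A^{3/2}$. Letting $\kappa$ decrease to the supremum proves Eq.~(\ref{ratio}).
\end{proof}

The round static throat of radius $R$ shows that the dependence on $A$ is optimal. A loop shorter than $2\pi R$ lies in an open hemisphere \cite{Horn}. In a frame regular at the center of that hemisphere, the spin connection is $\pm\frac i2(1-\cos\theta)\sigma_3\,d\phi$. Its norm is $\tan(\theta/2)/(2R)<1/(2R)$, so such a loop has $\alpha<|c|/(2R)<\pi$. The equator has $\alpha=\pi$.

On this throat the shortest loop with holonomy $-1$ therefore has length $2\pi R=\sqrt{\pi A}$, and the supremum in Eq.~(\ref{ratio}) equals $\sqrt{\pi/A}$. Hence the best constant in Eq.~(\ref{main}) lies between $\sqrt\pi$ and $18$, and Eq.~(\ref{ratio}) is within a factor $3\pi/4$ of the best possible bound.

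\section{Summary and conclusion}\label{secIV}

This work determined the spinor holonomy of Sung-Won-Kim wormholes with an extra dimension. Equation~(\ref{U}) replaces the holonomy matrix of Ref.~\cite{Cav}. It shows that the extra dimension contributes through the gradient of its radius, and that a nontrivial phase remains when the expansion stops.

For throats of arbitrary shape, the holonomy group is fixed by the shear, the expansion rate and that gradient, as listed in Eqs.~(\ref{table}) and (\ref{cases}). One feature is common to all cases: some loop on the throat reverses the sign of every spinor. This also holds on dynamical throats of spherical topology in arbitrary four-dimensional spacetimes. On a static throat the loop can be chosen with length at most $18\sqrt A$. No bound on the curvature or the diameter, no energy condition and no field equation is required.

Some questions remain open. The best constants in Theorem~\ref{t4} have not been found. For $\dot a\ne0$ we have proved that an exact sign reversal exists, but the loop of controlled length achieves it only up to the error (\ref{hub}), which is small when the throat is much smaller than the Hubble radius. The results concern parallel transport and make no claim about the stability of the wormhole.

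\section{Declarations}

{\bf Data availability:} All results are analytic. No data, simulations or computer calculations were used.

\end{document}
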